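\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\conv{{\rm conv}}
\def\const{{\rm const}}

\begin{document}

\title{\bf Gromov--Wasserstein Alignment in Fixed Dimension\\ via Edge-Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the fixed dimensions $d$ in which the {\em Gromov--Wasserstein problem} for two lists of $n$ points in $\R^d$,
$$\min\Big\{\sum_{i,j}\big(\|x_i-x_j\|^2-\|y_{\sigma(i)}-y_{\sigma(j)}\|^2\big)^2\ :\ \sigma\mbox{ a permutation}\Big\}\ ,$$
can be solved exactly in polynomial time. On the line, $O(n^2)$ linear assignment problems suffice. For every $d\ge2$ there is no polynomial time algorithm unless ${\rm FPT}={\rm W[1]}$, and the problem is NP-hard when the points carry weights. The same lower bounds hold for least-squares rigid registration in $\R^3$ with unknown correspondences.
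\vskip.2cm\noindent
{\em keywords:} Gromov--Wasserstein distance, Procrustes problem, quadratic assignment, convex maximization, edge-direction, parametric optimization, computational complexity.
\end{abstract}

\section{Introduction}

The Gromov--Wasserstein distance \cite{Mem} compares two point clouds through their internal distances, and is a standard tool in shape analysis and machine learning. Computing it is NP-hard for general finite spaces \cite{Kra}. Many data sets, however, lie on a line, in the plane or in space, and the general hardness result says nothing about them. This paper locates the dimension at which the problem becomes hard.

Our approach comes from the work of De Loera, Hemmecke, Onn, Rothblum and Weismantel \cite{DHORW}, which builds on \cite{OR}. They maximize a convex function of a few linear forms by listing the vertices of a low-dimensional projection of the feasible polytope, and they control this projection through the {\em edge-directions} of the polytope, which are supplied by a Graver basis. We apply this idea to the following problem.

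\vskip.2cm\noindent
{\bf Gromov--Wasserstein Problem.} Given $x_1,\dots,x_n,y_1,\dots,y_n\in\Q^d$, not necessarily distinct, find a permutation $\sigma$ minimizing
$$D(\sigma)\ :=\ \sum_{i,j}\big(\|x_i-x_j\|^2-\|y_{\sigma(i)}-y_{\sigma(j)}\|^2\big)^2\ .$$
In the {\em weighted} version, each distinct point is given once, with its multiplicity written in binary.
\vskip.2cm

Translate each list so that its centroid is $0$. Expanding the squares gives $D(\sigma)=\const-4\Phi(\sigma)$, where
\begin{equation}\label{Phi}
\Phi(\sigma)\ :=\ n\sum_i\|x_i\|^2\|y_{\sigma(i)}\|^2+2\Big\|\sum_i x_iy_{\sigma(i)}^T\Big\|^2
\end{equation}
and the matrix norm is the Frobenius norm. So we are maximizing a convex function of $d^2+1$ linear forms over the {\em assignment polytope}, the convex hull of the permutation matrices. The same expansion holds for fractional couplings, and by convexity they do not improve the optimum.

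This reformulation is well known. It underlies the cutting plane method of \cite{RKK} and the study of the line in \cite{DLV}. Together with \cite{BO}, it gives a polynomial time algorithm for fixed $d$ when the coordinates are integers written in unary. For $d=1$ it was asserted in \cite{VFTCC} that the increasing or the decreasing matching is always optimal, but this was disproved in \cite{BHS}. For coordinates written in binary, we know of no earlier exact polynomial time algorithm, and no hardness result, in any fixed dimension.

The theorem of \cite{DHORW} does not apply directly. The Graver basis of the assignment system consists of all alternating cycles, and there are exponentially many. However, only the edges that project into the boundary of the projection matter. Our key lemma says that, on the line, the relevant edges are sorting moves.

\begin{lemma}\label{Sorting}
Let $x_1<\dots<x_n$, $y_1<\dots<y_n$ and $\lambda>0$. Suppose that $\sigma$ and $\tau$ are adjacent vertices of the assignment polytope and both maximize $\sum_i\big(x_i^2y_{\sigma(i)}^2+\lambda x_iy_{\sigma(i)}\big)$. Then one of them is increasing on $\{i:\sigma(i)\ne\tau(i)\}$.
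\end{lemma}

A permutation admits only $O(n^2)$ successive sorting moves, and this gives our first theorem.

\begin{theorem}\label{Line}
For $d=1$, the Gromov--Wasserstein problem reduces to $O(n^2)$ linear assignment problems. It is solvable in strongly polynomial time, with $O(n^5)$ arithmetic operations.
\end{theorem}

In the plane, the relevant edges include the cycles of a square grid, and their images under the projection can be prescribed. This gives our second theorem. We write ETH for the exponential time hypothesis.

\begin{theorem}\label{Plane}
For every fixed $d\ge2$, the following hold for the Gromov--Wasserstein problem, and even for deciding whether its optimal value is at most a given rational number.
\begin{enumerate}
\item[(i)] There is no polynomial time algorithm unless ${\rm FPT}={\rm W[1]}$.
\item[(ii)] No algorithm runs in time $\ell^{o(\log\ell)}$ on inputs of bit length $\ell$ unless ETH fails.
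\item[(iii)] The weighted version is NP-hard.
\end{enumerate}
\end{theorem}

The construction also applies to rigid registration, known as the Wasserstein--Procrustes problem. Bhattacharjee, Campbell and Shome \cite{BCS} recently treated its planar case by bounding the number of vertices of the corresponding projection. The next dimension is hard.

\begin{corollary}\label{Rigid}
{\bf (rigid registration)} For every fixed $d\ge3$, assertions (i)--(iii) hold for the problem
$$\min\Big\{\sum_i\|x_i-Ry_{\sigma(i)}-t\|^2\ :\ \sigma\mbox{ a permutation},\ R\in SO(d),\ t\in\R^d\Big\}\ .$$
They hold even when the $y_i$ lie in a plane, and also with $O(d)$ in place of $SO(d)$.
\end{corollary}

These lower bounds concern exact solutions, and by \cite{BO} they have to use coordinates with many digits. We leave two questions open: whether the bound in (ii) is tight, and whether the line remains polynomial when multiplicities are written in binary.

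Section \ref{Proofs} contains the proofs of Lemma \ref{Sorting} and of both theorems. Section \ref{Applications} treats measures on the line in \ref{Slices}, rigid registration in \ref{Registration}, and quadratic assignment of low rank in \ref{QAP}.

\section{Proofs}\label{Proofs}

Here is the plan. On the line, the projection of the assignment polytope is a polygon, and we show that the number of inversions changes monotonically along each half of its upper boundary. For the plane, we first prove that a convex maximization problem over flows in a grid is hard. We then exhibit these flows as the optimal matchings between two pieces of a planar lattice, and move the points slightly to produce the required objective.

We use two standard facts.

\begin{proposition}[see \cite{Sch}]\label{Birkhoff}
Two permutations are adjacent on the assignment polytope exactly when their symmetric difference, as perfect matchings, is one cycle. For every matrix $(c_{ij})$ there are $\alpha_i,\beta_j$ with $\alpha_i+\beta_j\ge c_{ij}$ for all $i,j$, and with equality on every pair used by a maximum weight permutation.
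\end{proposition}

An {\em upper vertex} of a polygon in the $(u,v)$-plane is a point that uniquely maximizes $\lambda u+v$ over the polygon for some real $\lambda$.

\begin{proposition}[\cite{ES}]\label{Enumerate}
If a planar projection of the assignment polytope has $k$ upper vertices, then they can be listed, each with a permutation mapping to it, by solving $O(k)$ linear assignment problems with lexicographic tie-breaking.
\end{proposition}

\begin{proof}[Proof of Lemma \ref{Sorting}]
Keep only the points on the cycle in which $\sigma$ and $\tau$ differ, and renumber them $x_1<\dots<x_r$ and $y_1<\dots<y_r$. The case $r=2$ is clear, so let $r\ge3$. Put $c(x,y):=x^2y^2+\lambda xy$, take $\alpha,\beta$ from Proposition \ref{Birkhoff}, and write $(i,k)$ for an edge $x_iy_k$ of the cycle. Any two such edges $(i,k),(j,l)$ satisfy $c(x_i,y_k)+c(x_j,y_l)\ge c(x_i,y_l)+c(x_j,y_k)$, that is,
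\begin{equation}\label{Pair}
(x_j-x_i)(y_l-y_k)\big[(x_i+x_j)(y_k+y_l)+\lambda\big]\ \ge\ 0\ .
\end{equation}

We first show that the cycle visits the $x_i$ in the cyclic order $1,2,\dots,r$, up to reversal. Regard each $y_k$ as a chord joining its two neighbors. Suppose that the chords $y_k$ and $y_l$ have four distinct, alternating endpoints. The polynomial
$$q(x)\ :=\ c(x,y_l)-\beta_l-c(x,y_k)+\beta_k$$
has degree at most two. It is nonnegative at the neighbors of $y_l$ and nonpositive at those of $y_k$. Its third divided difference at these four points is zero, and is a sum of four terms of the same weak sign. So $q$ has four roots and vanishes identically. This is impossible, as its linear coefficient is $\lambda(y_l-y_k)$. Thus no two chords cross. If a chord joined two points that are not cyclically consecutive, the rest of the cycle would have to pass from one side of it to the other. This proves the claim, and by symmetry the same holds for the $y_k$.

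Hence $x_1,x_r$ have a common neighbor $y_b$, and $y_1,y_r$ have a common neighbor $x_a$. Suppose that $1<a,b<r$. Applying (\ref{Pair}) to the edges $(1,b),(r,b),(a,1),(a,r)$ gives
\begin{align*}
(x_1+x_a)(y_b+y_r)&\ge-\lambda\,, & (x_a+x_r)(y_1+y_b)&\ge-\lambda\,,\\
(x_1+x_a)(y_1+y_b)&\le-\lambda\,, & (x_a+x_r)(y_b+y_r)&\le-\lambda\,.
\end{align*}
Subtracting the sum of the first row from the sum of the second yields $(x_r-x_1)(y_r-y_1)\le0$, a contradiction. So one of $a,b$ lies in $\{1,r\}$. Then $x_a$ and $y_b$ are neighbors, and so both $a$ and $b$ lie in $\{1,r\}$.

Suppose that $a=b=1$. Then the cycle contains $(1,1),(1,r),(r,1),(2,r),(r,2)$, and (\ref{Pair}) gives
$$(x_1+x_r)(y_1+y_r)\le-\lambda\,,\qquad (x_1+x_2)(y_1+y_r)\ge-\lambda\,,\qquad (x_1+x_r)(y_1+y_2)\ge-\lambda\,.$$
The first two inequalities imply $y_1+y_r\le0$, and the first and third imply $x_1+x_r\le0$. This contradicts the first, since $\lambda>0$. The case $a=b=r$ reduces to this one by negating all points.

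So $a\ne b$, and by symmetry we may assume $a=1$ and $b=r$. The cycle then reads $y_r,x_1,y_1,x_2,y_2,\dots,x_r$, and one of its two matchings is $\{(i,i)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Line}]
Center both lists, and put
$$u(\sigma):=\sum_i x_iy_{\sigma(i)}\,,\qquad v(\sigma):=\sum_i x_i^2y_{\sigma(i)}^2\,,\qquad Q:=\conv\{(u(\sigma),v(\sigma))\}\ .$$
The objective $\Phi=nv+2u^2$ is convex and increasing in $v$, so it is maximized at an upper vertex of $Q$. We show that there are at most $n^2-n+2$ of these. A small perturbation of the points cannot decrease their number, and the count will not use the centering. So we may assume that both lists are strictly increasing.

Consider an edge of $Q$ with outer normal $(\lambda,1)$, $\lambda>0$, and let $F$ be its preimage, a face of the assignment polytope. By Lemma \ref{Sorting}, one end of each edge of $F$ is obtained from the other by sorting a subsequence, hence by successive swaps of inverted pairs. Each swap increases $u$ and decreases the number of inversions. In particular, $u$ is not constant on any edge of $F$, so each end of the edge of $Q$ is the image of a single permutation. These two permutations are joined by a path in $F$ along which $u$ increases. So the one with larger $u$ has fewer inversions.

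The edges of $Q$ with $\lambda>0$ are consecutive, so there are at most $\binom n2$ of them. Negating the $y_j$ gives the same bound for $\lambda<0$, and at most one edge has $\lambda=0$. This proves the count. Now list the upper vertices by Proposition \ref{Enumerate} and take the best. Each assignment problem has data of polynomial size and needs $O(n^3)$ operations by the Hungarian method.
\end{proof}

We turn to the lower bounds. Let $\Gamma_N$ be the directed grid on $\{0,\dots,N\}^2$, with arcs from $(i,j)$ to $(i+1,j)$ and to $(i,j+1)$. Its source is $(0,0)$ and its sink is $(N,N)$.

\vskip.2cm\noindent
{\bf Grid Problem.} We are given $\Gamma_N$, integer arc weights $s$ and $c$, an integer $\theta$, and nonnegative integer vertex capacities $u_v$, with the same value $U\ge1$ at the source and the sink. A {\em flow} is an integer source-sink flow of value $U$ that respects the capacities; at least one is promised to exist. Writing $w(f):=\sum_ew_ef_e$, decide whether some flow satisfies
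$$s(f)^2-c(f)\ \ge\ \theta\ .$$
In the {\em unit} case all capacities are $1$, so flows are source-sink paths.
\vskip.2cm

The next lemma uses the three-copy recursion behind the lower bound for parametric shortest paths \cite{Car,MS}, which was made planar in \cite{GR}. We need a version in which the extreme paths lie exactly on a parabola and display their digits.

\begin{lemma}\label{Counter}
Let $m,B\ge1$ and $N:=(3^m-1)B/2$. There are integer arc weights $s,c$ on $\Gamma_N$, computable in time polynomial in $N$, and source-sink paths $P(j)$ for $j\in\{0,\dots,B\}^m$, with the following properties.
\begin{enumerate}
\item[(a)] Every source-sink path satisfies $c(P)\ge s(P)^2$. Equality holds exactly for the paths $P(j)$, and $s$ takes distinct values on them.
\item[(b)] For each $I\subseteq\{1,\dots,m\}$ one can compute $t_I$ and $o_I$ such that, for every $j$, the first coordinate of $P(j)$ after $t_I$ steps is $o_I+\sum_{l\in I}j_l$.
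\end{enumerate}
\end{lemma}

\begin{proof}
Put $T_l:=(3^l-1)B$ and $T:=T_m=2N$. A {\em word of level $l$} is a $0/1$ word of length $T_l$. For $l\ge1$ we split it as
$$z\ =\ z_1\,a\,z_2\,b\,z_3\,,$$
where the $z_k$ have level $l-1$ and $a,b\in\{0,1\}^B$. Positions in $a$ are {\em rising}, positions in $b$ are {\em falling}, and the others inherit their type from the $z_k$. We read the word starting from an integer {\em height} $r$ with $|r|\le T-T_l$. A letter $1$ adds one to the height at a rising position and subtracts one at a falling position. All heights then have absolute value at most $T$, and each $z_k$ starts from a height allowed at level $l-1$. Call a function of $(z,r)$ {\em local} if it is a sum, over the positions, of terms depending only on the position, its letter and the current height.

The empty word is {\em good} and has value $0$. A word of level $l$ is good if $z_1=z_2=z_3$ is good and $a=b=1^{j_l}0^{B-j_l}$ for some $j_l$. Its value is then $K_lp+j_l$, where $p$ is the value of $z_1$ and
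$$H_0:=T^2\,,\qquad K_l:=40\,TH_{l-1}\,,\qquad H_l:=2K_lH_{l-1}\ .$$
Good words return to their starting height. Their values are distinct integers, since $K_l>B$.

We define local functions $s,c,g$, equal to $0$ at level $0$. At level $l$, let $s_k,c_k,g_k$ be their values on $z_k$, read from the height at which $z_k$ starts. Put $K:=K_l$, $\bar s:=(s_1+s_2+s_3)/3$ and $e:=(|a|+|b|)/2$, where $|\cdot|$ counts ones. Let $h_i$ be the height just before the $i$-th letter of $a$. Set
\begin{align*}
s&:=K\bar s+e\,,\\
c&:=\tfrac13K^2(c_1+c_2+c_3)+K(2g_2-g_1-g_3)+\tfrac12\sum_{i=1}^B(2i-1)(a_i+b_i)\,,\\
g&:=Kg_1+\sum_{i=1}^Ba_i(h_i-i+1)\ .
\end{align*}
By induction, $|s|$ and $|g|$ are at most $KH_{l-1}+T^2\le H_l$. We claim that a good word of value $p$ has $s=p$, $c=p^2$ and $g=rp$, and that every other word has $c-s^2\ge1/4$.

If $z$ is good and $z_1$ has value $p$, its three subwords start at heights $r$, $r+j_l$ and $r$. Hence $s=Kp+j_l$, $c=K^2p^2+2Kpj_l+j_l^2$ and $g=Krp+rj_l$, as claimed. For an arbitrary word we have $c-s^2=K^2E_2+KE_1+E_0$, where
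\begin{align*}
E_2&:=\tfrac13\sum_k(c_k-s_k^2)+\tfrac13\sum_k(s_k-\bar s)^2\,,\\
E_1&:=2g_2-g_1-g_3-2e\bar s\,,\\
E_0&:=\tfrac12\sum_i(2i-1)(a_i+b_i)-e^2\ .
\end{align*}
Now $\sum_i(2i-1)a_i\ge|a|^2$, with an excess of at least $2$ unless the ones of $a$ come first, and the same holds for $b$. So $E_0\ge(|a|-|b|)^2/4$, and $E_0\ge1/4$ unless $a=b$ and the ones come first.

Suppose that $z_1=z_2=z_3$ is good, with value $p$. The starting heights are $r$, $r+|a|$ and $r+|a|-|b|$, so $2g_2-g_1-g_3=2ep$. Thus $E_2=E_1=0$, and $c-s^2=E_0\ge1/4$ unless $z$ is good. In the remaining case, either some $z_k$ is not good, or the $s_k$ are integers that are not all equal. Either way $E_2\ge1/12$. Since $|E_1|\le(4+2B)H_{l-1}\le3TH_{l-1}$, we get
$$c-s^2\ \ge\ K(K-36\,TH_{l-1})/12\ \ge\ 1/4\ .$$
This proves the claim.

Take $l=m$ and $r=0$. Turn a word into a lattice path as follows: increase the first coordinate at a rising $1$ or a falling $0$, and increase the second coordinate otherwise. The first coordinate always equals the height plus the number of falling positions read so far. So words ending at height $0$ correspond to source-sink paths of $\Gamma_N$, and local functions become arc weights. Multiply $s$ by $2\cdot3^m$ and $c$ by the square of this number to make the weights integers. They have $O(2^m\log T)$ bits. This proves (a), with $P(j)$ the path of the good word with digits $j_1,\dots,j_m$.

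For (b), descend from level $m$ to level $0$, entering $z_2$ at the levels in $I$ and $z_1$ at the other levels. At the position reached, the height of a good word is $\sum_{l\in I}j_l$.
\end{proof}

\begin{lemma}\label{Unit}
The unit grid problem satisfies assertions (i) and (ii) of Theorem \ref{Plane}.
\end{lemma}

\begin{proof}
We reduce from finding a clique of size $m$ in a graph on $\{0,\dots,\nu-1\}$. Give vertex $v$ the label $v+2\nu v^2$. The sum of the labels of $v$ and $v'$ determines $v+v'$ and $v^2+v'^2$, and hence the unordered pair. Apply Lemma \ref{Counter} with $B:=2\nu^3$.

For each $I$ of size one or two, consider the grid vertices at distance $t_I$ from the source. Call such a vertex {\em wrong} if its first coordinate minus $o_I$ is not a label (when $|I|=1$), or is not the sum of the labels of two adjacent vertices (when $|I|=2$). Add $1$ to $c$ on all arcs entering wrong vertices. A path now satisfies $s^2-c\ge0$ exactly when it is some $P(j)$ whose digits are the labels of a clique.

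The reduction takes time $2^{O(m)}\nu^{O(1)}$. Since the clique problem with parameter $m$ is W[1]-complete \cite{DF}, this gives (i). For (ii), recall that under ETH, $3$-colorability of $k$-vertex graphs cannot be decided in time $2^{o(k)}$ \cite{IPZ}. Split the vertices into $m:=\lceil\sqrt k\rceil$ groups of size at most $m$. Form the graph of all proper colorings of single groups, joining compatible colorings of different groups. It has $\nu\le m3^m$ vertices, and its $m$-cliques are the proper colorings of the original graph. The resulting grid instance has length $\ell=2^{O(\sqrt k)}$, so time $\ell^{o(\log\ell)}$ would be $2^{o(k)}$.
\end{proof}

With large capacities we can use the network of Zadeh \cite{Zad}, which was also used for hardness proofs in \cite{DS}. We combine it with the encoding by residues from \cite{SM}. Over general polytopes, NP-hardness for objectives of this form goes back to \cite{PV}.

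\begin{lemma}\label{Capacitated}
The grid problem is NP-hard.
\end{lemma}

\begin{proof}
Take a graph with at least one edge, and let $p_i$ be the $i$-th odd prime. An integer $q$ gives vertex $i$ the color $(q\bmod p_i)\bmod3$. By the Chinese remainder theorem, every $3$-coloring arises as $q$ runs through any $W:=\prod_ip_i$ consecutive integers. The coloring is improper exactly when $q\equiv a\pmod b$ for some pair $(a,b)$ in an explicit list of polynomial length, where each $b$ has the form $p_ip_j$. Let $\Psi(q)$ be the sum of $2b$ over the listed pairs with $q\equiv a\pmod b$. The graph is $3$-colorable exactly when $\Psi$ has a zero.

Put $\varphi_b(q):=r(b-r)$, where $r=q\bmod b$. The expression $\varphi_b(q+1)-2\varphi_b(q)+\varphi_b(q-1)+2$ equals $2b$ if $b$ divides $q$, and $0$ otherwise. Adding the constant $2\sum_{a=0}^{b-1}\varphi_b(q-a)$ removes the negative coefficient. So we can write
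$$\Psi(q)\ =\ \const+\sum_{k=1}^A\varphi_{b_k}(q-a_k)\,,\qquad 0\le a_k<b_k\,,$$
with polynomially many terms, some of them repeated.

We construct networks $Z_i(b)$ in which sending $q$ units has minimum cost $q^2+\varphi_b(q)$, for every integer $0\le q\le2^ib$. This function interpolates $q^2$ linearly between the multiples of $b$. The network $Z_0(b)$ is one arc with capacity $b$ and cost $b$ per unit. For $i\ge1$ put $C:=2^{i-1}b$, and place $Z_{i-1}(b)$ between nodes $P$ and $P'$. Add free arcs of capacity $C$ from a new source to $P$ and from $P'$ to a new sink. Add arcs of cost $2C$ from the source to $P'$ and from $P$ to the sink.

If $z$ of the $q$ units cross $Z_{i-1}(b)$, then $z\le\min(q,2C-q)$, and the least cost is $z^2+\varphi_b(z)+2C(q-z)$. This decreases in $z$ on $[0,C]$, so the best choice is $z=\min(q,2C-q)$, which is feasible. Both values of this minimum give the cost $q^2+\varphi_b(q)$.

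Let $U:=W+\max_kb_k$. For each $k$, take $Z_i(b_k)$ with $i:=\lceil\log_2U\rceil$, in parallel with a free arc of capacity $a_k$. Join these $A$ networks in series, and add a free bypass of capacity $W$ around the whole chain. A flow of value $U$ can send any integer amount $q\in[U-W,U]$ through the chain, at minimum cost $\sum_k\big((q-a_k)^2+\varphi_{b_k}(q-a_k)\big)$. Define linear functions of the flow by
$$s:=Aq\,,\qquad c:=A\Big({\rm cost}+2q\sum_ka_k\Big)\ .$$
For given $q$, the maximum of $s^2-c$ is $\theta-A\Psi(q)$, where $\theta$ is a computable integer.

It remains to draw the network in a grid, with its terminals at opposite corners and its arcs as internally disjoint paths of length at least two. Suppose that $Z_{i-1}(b)$ is drawn in $[2,h+2]^2$. Then $Z_i(b)$ is drawn in $[0,h+4]^2$, with $P=(1,1)$ and $P'=(h+3,h+3)$, using the paths
\begin{gather*}
(0,0)\to(0,1)\to P\to(2,1)\to(2,2)\,,\qquad (0,0)\to(h+3,0)\to P'\,,\\
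(h+2,h+2)\to(h+2,h+3)\to P'\to(h+4,h+3)\to(h+4,h+4)\,,\\
P\to(1,h+4)\to(h+4,h+4)\ .
\end{gather*}
Here the links from $P$ and to $P'$ at the corners of the inner square are free. Networks in series are placed corner to corner, and a parallel arc is routed around a square. Put the capacity of each arc on an interior vertex of its path, and give all other vertices capacity $U$. Give the unused grid arcs $s=0$, and a value of $c$ so large that no flow using them reaches $\theta$. The instance has polynomial size.
\end{proof}

We now make the grid problem geometric. Represent the vertex $v=(i,j)$ by the point
$$\bar v\ :=\ (2(i+j),\,i-j)\ \in\ \R^2\ .$$
Let the list $\cal A$ contain $u_v$ copies of each vertex other than the sink, and let $\cal B$ contain $u_v$ copies of each vertex other than the source. For a bijection $\sigma:{\cal A}\to{\cal B}$, write $\bar\sigma(v)$ for the point representing $\sigma(v)$. Call $\sigma$ {\em tight} if it sends every copy of a vertex to a copy of that vertex or of an out-neighbor. The copies moved by a tight bijection form a flow $f_\sigma$, and every flow arises in this way. This is the classical correspondence between lattice paths and honeycomb matchings.

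\begin{lemma}\label{Embedding}
The following hold, with all sums taken over the list $\cal A$.
\begin{enumerate}
\item[(a)] For $k=1,2$, the sum $\sum\bar v_k\,\bar\sigma(v)_k$ is constant on tight bijections. The sum $\sum\langle\bar v,\bar\sigma(v)\rangle$ is smaller by at least $2$ at every other bijection.
\item[(b)] Given rational arc weights $w$ and $k\in\{1,2\}$, one can compute in polynomial time numbers $\eta^k_v(w)$, of absolute value at most $5N\max_e|w_e|$, such that for all tight $\sigma$,
$$\sum\eta^k_v(w)\,\bar\sigma(v)_k\ =\ \const+w(f_\sigma)\ .$$
\end{enumerate}
\end{lemma}

\begin{proof}
A tight bijection moves exactly $2NU$ copies, each by $(2,1)$ or $(2,-1)$. So $\sum(\bar\sigma(v)_k-\bar v_k)^2$ is constant on tight bijections, which gives the first assertion.

Every displacement $\bar\sigma(v)-\bar v$ has the form $(2t,p)$ with integers $t\equiv p\pmod2$. The quantity $4t^2+p^2-5t$ vanishes at the displacements $(0,0)$ and $(2,\pm1)$, and is at least $4$ at all others. For every bijection, its sum over $\cal A$ equals $\const-2\sum\langle\bar v,\bar\sigma(v)\rangle$. This proves (a).

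For (b), it suffices to find vertex potentials $\pi$ and numbers $\eta_v$ with
$$w_{vv'}+\pi_{v'}-\pi_v\ =\ \eta_v(\bar v'_k-\bar v_k)$$
on every arc $vv'$, since summing this against $f_\sigma$ gives the assertion. For $k=1$, the left side must be the same on both arcs leaving $v$. This prescribes the differences of $\pi$ between consecutive vertices of each diagonal $i+j=t$, and we start each diagonal at $0$. For $k=2$, it suffices that the left side sum to zero over the arcs leaving $v$. So put $\pi=0$ at the sink, and let $\pi_v$ be the average of $w_{vv'}+\pi_{v'}$ over these arcs. In both cases $|\pi_v|\le2N\max_e|w_e|$, and the bound follows.
\end{proof}

In the remaining reductions, $\Lambda\ge2$ is an integer bounding $N$, $\sum_vu_v$ and the absolute values of the weights $s,c$. The notation $O(\cdot)$ hides factors bounded by a fixed power of $\Lambda$. Every ``small'' or ``large'' parameter is a power of $\Lambda$ with an absolute constant exponent, so it has polynomial bit length. Terms written $\const$ do not depend on the bijection within the class considered, and are computable in polynomial time. Note that translating either list changes $\sum x_iy_{\sigma(i)}^T$ by a constant matrix.

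\begin{proof}[Proof of Theorem \ref{Plane}]
We reduce the grid problem to the planar Gromov--Wasserstein problem, with the capacities as multiplicities. The theorem then follows from Lemmas \ref{Unit} and \ref{Capacitated}, since the plane embeds in $\R^d$.

Choose a small $\delta$, then a smaller $\varepsilon\le1/4$, and then a large $L$. For arc weights $w$ specified below, put
$$a_v\ :=\ \bar v+\big(\eta^1_v(\delta s),\,\eta^2_v(w)\big)-a_*\,,\qquad b_v\ :=\ \bar v-b_*\,,$$
where $a_*$ and $b_*$ center the lists $(a_v)_{v\in\cal A}$ and $(b_v)_{v\in\cal B}$. The first point cloud consists of the points $(a_{v,1},\varepsilon a_{v,2})$ for $v\in\cal A$, and the second of the points $(b_{v,1},\varepsilon b_{v,2})$ for $v\in\cal B$. Add to both clouds the six {\em anchors}
$$(\gamma L,\,0)\,,\qquad(0,\,\gamma L/\varepsilon)\,,\qquad\gamma\in\{1,2,-3\}\ .$$
Both clouds are centered. Let $n$ be their common size.

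For $\sigma:{\cal A}\to{\cal B}$ put $S:=\sum a_vb_{\sigma(v)}^T$. By Lemma \ref{Embedding}, a tight bijection with flow $f$ satisfies
$$S_{11}=\kappa+\delta s(f)\,,\qquad S_{22}=\const+w(f)\,,\qquad\sum a_{v,1}^2b_{\sigma(v),1}^2=\const+\rho(f)\,,$$
where $\kappa$ is a constant and $\rho_{vv'}:=a_{v,1}^2(b_{v',1}^2-b_{v,1}^2)$. Both $\kappa$ and $\rho$ are $O(1)$. They depend only on first coordinates, and hence not on $w$. So we may define
\begin{equation}\label{w}
w\ :=\ -\delta s-\frac{4\kappa\delta s+n\rho+2\delta^2c}{56L^2}\ .
\end{equation}
All the numbers $\eta$ used above are then $O(\delta+L^{-2})$. By Lemma \ref{Embedding}(a), the trace $S_{11}+S_{22}$ is larger by at least $1$ at every tight bijection than at every other one.

We claim that an optimal permutation matches each anchor with its twin. A permutation that does so has $D=O(L^2/\varepsilon^2)$. Any other permutation has $\big|\,\|x_i\|^2-\|y_{\sigma(i)}\|^2\big|\ge L^2/2$ for some $i$, because the six anchors have well separated norms. Since the clouds are centered,
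$$\frac1n\sum_j\big(\|x_i-x_j\|^2-\|y_{\sigma(i)}-y_{\sigma(j)}\|^2\big)\ =\ \|x_i\|^2-\|y_{\sigma(i)}\|^2+O(1)\ .$$
So such a permutation has $D\ge L^4/16$, and the claim follows for large $L$.

When the anchors are matched with their twins,
$$\sum_ix_iy_{\sigma(i)}^T\ =\ \begin{pmatrix}14L^2+S_{11}&\varepsilon S_{12}\\ \varepsilon S_{21}&14L^2\varepsilon^{-2}+\varepsilon^2S_{22}\end{pmatrix},$$
and (\ref{Phi}) becomes
$$\Phi(\sigma)\ =\ \const+56L^2(S_{11}+S_{22})+2S_{11}^2+n\sum a_{v,1}^2b_{\sigma(v),1}^2+O(\varepsilon^2)\ .$$
The last three terms are $O(1)$, so every optimal bijection is tight. For a tight bijection with flow $f$, substituting (\ref{w}) gives
$$\Phi(\sigma)\ =\ \Phi_0+2\delta^2\big(s(f)^2-c(f)\big)+O(\varepsilon^2)\,,$$
with a computable constant $\Phi_0$. Take $\varepsilon$ so small that the error is less than $\delta^2$. As $s(f)^2-c(f)$ is an integer, the grid instance has a positive answer exactly when $\max\Phi\ge\Phi_0+\delta^2(2\theta-1)$.
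\end{proof}

\section{Applications}\label{Applications}

\subsection{Measures on the line}\label{Slices}

A probability measure whose masses are multiples of $1/n$ is a list of $n$ points with repetitions. Since fractional couplings do not improve (\ref{Phi}), Theorem \ref{Line} gives the following.

\begin{corollary}
For two probability measures on $\Q$ whose masses are multiples of $1/n$, an optimal Gromov--Wasserstein coupling can be computed with $O(n^5)$ arithmetic operations. In particular, the problem is polynomial for two empirical measures, even of different sizes.
\end{corollary}

The sliced distance of \cite{VFTCC} averages Gromov--Wasserstein values over one-dimensional projections of the data. Each of these values can therefore be computed exactly in polynomial time, although sorting alone does not compute it.

\subsection{Rigid registration}\label{Registration}

For centered lists the best translation is $0$. Registration then amounts to maximizing
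$$G(\sigma)\ :=\ \max_R\sum_i\langle x_i,Ry_{\sigma(i)}\rangle\,,$$
which is again a convex function of $\sum x_iy_{\sigma(i)}^T$.

\begin{proof}[Proof of Corollary \ref{Rigid}]
Given a grid instance, take the points
\begin{equation}\label{Space}
x_v:=\big(\bar v_1,\ \bar v_2+\eta^2_v(w),\ \eta^1_v(s)\big)\quad(v\in{\cal A})\,,\qquad y_v:=(\bar v_1,\bar v_2,0)\quad(v\in{\cal B})\,,
\end{equation}
padded with zeros if $d>3$, and center both lists. Put $S:=\sum x_vy_{\sigma(v)}^T$. By Lemma \ref{Embedding}, a tight bijection with flow $f$ has
$$S_{11}=\const\,,\qquad S_{22}=\const+w(f)\,,\qquad S_{31}=\kappa+s(f)\,,$$
where $\kappa=O(1)$ does not depend on $w$. For large $L$, set $w:=-(2\kappa s+c)/(28L^2)$. Add to both lists the anchors $\gamma Le_1$ and $\gamma L^2e_2$, for $\gamma\in\{1,2,-3\}$.

Matching the anchors with their twins and taking $R$ to be the identity costs $O(1)$. Any other matching of the anchors pairs two points whose norms differ by at least $L/2$, and costs at least $L^2/4$. So we may assume that the anchors are matched with their twins.

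Only the first two columns $r_1,r_2$ of $R$ matter. They form an arbitrary orthonormal pair, for both $SO(d)$ and $O(d)$. Thus
$$G(\sigma)\ =\ \max_{r_1,r_2}\ \langle14L^2e_1+Se_1,\,r_1\rangle+\langle14L^4e_2+Se_2,\,r_2\rangle\ .$$
The best choice with $r_2=e_2$ gives
$$G_0\ :=\ 14L^4+S_{22}+\sqrt{(14L^2+S_{11})^2+S_{31}^2}\ .$$
If $\|r_2-e_2\|=h$, then $\langle e_2,r_2\rangle=1-h^2/2$ and $|\langle e_2,r_1\rangle|\le h$. The value is then at most $G_0+O(h)-7L^4h^2\le G_0+O(L^{-4})$. Expanding the square root, we obtain
$$G(\sigma)\ =\ \const+S_{11}+S_{22}+\frac{S_{31}^2}{28L^2}+O(L^{-4})\ .$$
By Lemma \ref{Embedding}(a), every optimal bijection is tight when $L$ is large. For tight bijections,
$$G(\sigma)\ =\ \const+\frac{s(f)^2-c(f)}{28L^2}+O(L^{-4})\ .$$
So one comparison of the optimal value with a rational number decides the grid instance. Lemmas \ref{Unit} and \ref{Capacitated} complete the proof.
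\end{proof}

The same points give a lower bound that needs no complexity assumption. It shows that enumerating the optimal matchings over all rotations cannot be polynomial in space.

\begin{corollary}
For infinitely many $n$ there are two sets of $n$ points in $\R^3$ such that, as one set rotates about a fixed axis, at least $n^{(\log_3n)/16}$ different permutations occur as the unique least-squares matching.
\end{corollary}

\begin{proof}
Take $s,c$ from Lemma \ref{Counter} with $B:=3^m$. Use the points (\ref{Space}) with unit capacities and $w:=-c/L$. Each list has $n\le81^m$ points. Rotation about $e_2$ through the angle $\omega$ gives $\sigma$ the score $S_{22}+S_{11}\cos\omega+S_{31}\sin\omega$.

Fix $j$, put $p:=s(P(j))$, and take $\omega:=\arcsin(2p/L)$. For large $L$ every optimal bijection is tight. Up to a constant, a path then has score $(2ps-c)/L$, and
$$2ps-c\ =\ p^2-(s-p)^2-(c-s^2)\ .$$
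By Lemma \ref{Counter}(a), this is maximized only at $P(j)$. There are more than $3^{m^2}\ge n^{(\log_3n)/16}$ choices of $j$.
\end{proof}

\subsection{Quadratic assignment of low rank}\label{QAP}

Consider maximizing $\sum_{i,j}X_{ij}Y_{\sigma(i)\sigma(j)}$, where $X$ and $Y$ are the Gram matrices of two lists in $\R^d$. The objective equals $\|\sum x_iy_{\sigma(i)}^T\|^2$, so this is the inner product version of the Gromov--Wasserstein problem. For $d=1$, the increasing or the decreasing matching is optimal. Rank two is already hard.

\begin{corollary}
Assertions (i) and (ii) of Theorem \ref{Plane} hold for the maximum quadratic assignment problem with two positive semidefinite matrices of rank two.
\end{corollary}

\begin{proof}
Use the construction in the proof of Theorem \ref{Plane}, omitting the term $n\rho$ from (\ref{w}). The problem is equivalent to minimizing $\sum_{i,j}(X_{ij}-Y_{\sigma(i)\sigma(j)})^2$. This sum is $O(L^2/\varepsilon^2)$ when the anchors are matched with their twins, and otherwise one diagonal term is at least $L^4/4$. The rest of that proof applies with the first summand of (\ref{Phi}) deleted.
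\end{proof}

\end{document}
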